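\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\arc}[2]{\llbracket #1, #2\rrbracket}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title{A short proof that the Brownian tree has conformal dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Tian recently showed, using hyperbolic fillings, that the Brownian tree has conformal dimension $1$. We give a short and direct proof. We reweight length on the tree by an explicit density, built from the heights of its subtrees. An elementary inequality shows that this change of metric is quasisymmetric on every compact geodesic $\mathbb{R}$-tree. For the Brownian tree, one application of Williams' decomposition shows that the new metric has Hausdorff dimension as close to $1$ as we wish.
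\end{abstract}

\maketitle

\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{0.5\baselineskip plus 1pt minus 1pt}

\section{Introduction}

The \emph{Brownian tree}, or \emph{continuum random tree}, of Aldous \cite{Ald91,Ald93} is the random metric space coded by a Brownian excursion. It describes the large-scale shape of critical Galton--Watson trees with finite variance and of many other discrete structures. Its topological dimension is $1$ and its Hausdorff dimension is $2$.

Following Tukia and V\"ais\"al\"a \cite{TV80}, a homeomorphism $f \colon (X, d) \to (Y, D)$ between metric spaces is called \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0, \infty)$ such that
\begin{equation*}
    \frac{D(f(x), f(z))}{D(f(y), f(z))} \le \eta\!\left(\frac{d(x, z)}{d(y, z)}\right)
\end{equation*}
whenever $x, y, z \in X$ are distinct. The \emph{conformal dimension} of $X$, a notion due to Pansu \cite{Pan89}, is the infimum of the Hausdorff dimensions of the quasisymmetric images of $X$.

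This invariant is understood for only a few random spaces. For fractal percolation it is strictly below the Hausdorff dimension \cite{RS21}, for the graph of Brownian motion it is $3/2$ \cite{BHL25}, and for the Brownian sphere it is $2$ \cite{MTsphere}. The purpose of this note is to give a new proof of the following theorem of Miller and Tian \cite{MTtree}.

\begin{theorem}\label{thm:main}
    The conformal dimension of the Brownian tree is almost surely equal to $1$.
\end{theorem}

For doubling trees of bounded turning, the corresponding statement is due to Kinneberg \cite{Kin17}. Bonk and Meyer \cite{BM20} showed, by assigning weights to a hierarchy of tiles, that such a tree is quasisymmetrically equivalent to geodesic trees of dimension arbitrarily close to $1$. These results do not cover the Brownian tree, which has no quasisymmetric embedding into a doubling space \cite{Tro21}. The proof in \cite{MTtree} constructs an admissible weight on a hyperbolic filling of a ball in the infinite Brownian tree. It converts this weight into a metric by the theory of \cite[Section~5]{MTsphere}, which builds on \cite{Car13}, and bounds the dimension through random nets and a multiscale moment estimate.

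We keep the guiding idea of \cite{MTtree}, which is to contract the tree near its leaves, but we write the metric down directly. Let $h(x)$ be the height of the subtree above $x$. For a parameter $K > 0$, we measure length with the density
\begin{equation*}
    w(x) = \exp\!\left(-K \int_{\arc{o}{x}} \frac{\rd z}{h(z)}\right),
\end{equation*}
where $\arc{o}{x}$ is the arc from the root to $x$. In Section~\ref{section:weight}, we check that on any compact geodesic tree this is a quasisymmetric change of metric, with $\eta(t) = (K + 1)t(1 + 2t)^K$. In Section~\ref{section:proof}, we show that for the Brownian tree and $p > 1$, the expected $p$-dimensional Hausdorff content $m$ of the new metric is finite and satisfies
\begin{equation*}
    m \le \frac{2}{(K + 1)p(p - 1)}\, m.
\end{equation*}
For large $K$, this forces $m = 0$. The only probabilistic inputs are Brownian scaling and Williams' decomposition of the excursion at its maximum. No result of \cite{MTsphere,MTtree} is used.

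The form of $w$ is modeled on the uniformizing densities of Bonk, Heinonen, and Koskela \cite{BHK01}, applied to a quasihyperbolic distance in which $h$ replaces the distance to the boundary. The inequality for $m$ is a version of the usual first moment bound for random recursive fractals \cite{Fal86,MW86}. Williams' decomposition has been used as a recursive description of the Brownian tree before, for instance in \cite{ACMM24}.

\section{Background}

\subsection{Notation}

Let $(X, D)$ be a metric space and $p > 0$. The \emph{Hausdorff content} of $A \subset X$ is
\begin{equation*}
    \Hc^p_\infty(A; D) := \inf\Bigl\{\sum_k \diam(U_k; D)^p : A = \bigcup_k U_k\Bigr\},
\end{equation*}
the infimum being over countable families of sets. It is countably subadditive, it is at most $\diam(A; D)^p$, and it is multiplied by $\lambda^p$ when $D$ is multiplied by $\lambda$. If it vanishes, then $A$ has Hausdorff dimension at most $p$. If $p > 1$, then it vanishes on every arc of finite length.

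By a \emph{tree} $(\T, d; o)$ we mean a compact metric space with at least two points and a root $o$, in which any two points $x, y$ are joined by a unique arc $\arc{x}{y}$, and this arc is isometric to an interval. Integrals over arcs are taken with respect to $d$-length. We write $x \preceq y$, and call $y$ a \emph{descendant} of $x$, if $x \in \arc{o}{y}$. The point $x \wedge y$ is defined by $\arc{o}{x} \cap \arc{o}{y} = \arc{o}{x \wedge y}$; it lies on $\arc{x}{y}$. The \emph{height} of the tree is $\max_x d(o, x)$.

Let $x_\ast$ be a point farthest from $o$. We call $\arc{o}{x_\ast}$ the \emph{spine}. Its complement has countably many connected components. The closure $\T_j$ of such a component meets the spine in a single point $o_j$, and we regard $\T_j$ as a tree rooted at $o_j$. We write $s_j := d(o_j, x_\ast)$.

\subsection{The Brownian tree}

Let $e \colon [0, \zeta] \to [0, \infty)$ be continuous and not identically zero, with $e_0 = e_\zeta = 0$. The pseudo-metric
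\begin{equation*}
    d(s, t) := e_s + e_t - 2\min_{[s, t]} e, \quad 0 \le s \le t \le \zeta,
\end{equation*}
defines a quotient map $\proj \colon [0, \zeta] \to \T$ onto a tree rooted at $\proj(0)$ \cite[Theorem~2.1]{DLG05}. The \emph{Brownian tree} is the tree coded in this way by a Brownian excursion of duration $1$, whose law we denote by $\BP$. We view laws of excursions also as laws of the trees that they code.

Let $\bn$ be It\^o's measure of positive Brownian excursions, normalized so that $\bn(\max e > r) = 1/r$. It can be disintegrated by duration or by height (see \cite[Chapter~XII, Section~4]{RY99}):
\begin{equation}\label{eq:disintegration}
    \bn = c\int_0^\infty \BP_a\, a^{-3/2}\, \rd a = \int_0^\infty \BQ_r\, r^{-2}\, \rd r.
\end{equation}
Here $c > 0$ is a constant, and $\BP_a$ is the law of the Brownian tree with distances multiplied by $\sqrt a$. The probability measure $\BQ_r$ is the law of the tree conditioned to have height $r$, and it is obtained from $\BQ_1$ by multiplying distances by $r$. In particular, a measurable property of trees which is invariant under scaling holds $\BP$-almost surely if and only if it holds $\BQ_1$-almost surely.

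We use Williams' decomposition \cite[Chapter~XII, Theorem~4.5]{RY99} in its Poissonian form; see \cite{AD09}, or \cite[Section~2]{Wan15} for the statement below. (The excursions in \cite{Wan15} differ from ours by a linear time change, which does not affect the tree.)

\begin{proposition}[Williams' decomposition]\label{prop:Williams}
    Under $\BQ_1$, the point $x_\ast$ is almost surely unique, and the pairs $(s_j, \T_j)$ form a Poisson point process with intensity
    \begin{equation*}
        2 \cdot \mathbf 1_{\{0 < s < 1\}}\, \rd s \int_0^s \BQ_r(\rd \T)\, r^{-2}\, \rd r.
    \end{equation*}
\end{proposition}

\section{Constructing the weight and the metric}\label{section:weight}

This section is deterministic. Fix a tree $(\T, d; o)$ and a parameter $K > 0$.

\begin{definition}\label{def:weight}
    For $x, y \in \T$, we write $h(x) := \max\{d(x, z) : x \preceq z\}$ and
    \begin{equation*}
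        w(x) := \exp\!\left(-K\int_{\arc{o}{x}} \frac{\rd z}{h(z)}\right) \in [0, 1], \qquad D(x, y) := \int_{\arc{x}{y}} w(z)\, \rd z.
    \end{equation*}
\end{definition}

Both $h$ and $w$ are non-increasing along arcs issuing from the root, so the integrals make sense. Multiplying $d$ by a constant leaves $w$ unchanged and multiplies $D$ by the same constant. Quasisymmetry will follow from the next inequality, which says that $w$ varies slowly below a tall subtree.

\begin{lemma}\label{lem:slow}
    If $a \preceq b$ and $h(b) \ge r > 0$, then
    \begin{equation*}
        0 < w(b) \le w(a) \le \left(1 + \frac{d(a, b)}{r}\right)^{K} w(b).
    \end{equation*}
\end{lemma}

\begin{proof}
    For $z \preceq b$, every descendant of $b$ is a descendant of $z$, so $h(z) \ge d(z, b) + r$. Hence $w(b) > 0$, and
    \begin{equation*}
        0 \le \log\frac{w(a)}{w(b)} = K\int_{\arc{a}{b}} \frac{\rd z}{h(z)} \le K\int_0^{d(a, b)} \frac{\rd s}{s + r} = K\log\!\left(1 + \frac{d(a, b)}{r}\right). \qedhere
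    \end{equation*}
\end{proof}

\begin{lemma}\label{lem:two-point}
    For all $x, y \in \T$,
    \begin{equation*}
        \frac{w(x \wedge y)\, d(x, y)}{K + 1} \le D(x, y) \le w(x \wedge y)\, d(x, y).
    \end{equation*}
\end{lemma}

\begin{proof}
    Write $a := x \wedge y$ and $\ell := d(a, x)$. If $b \in \arc{a}{x}$ is at distance $s < \ell$ from $a$, then $h(b) \ge \ell - s$, and Lemma~\ref{lem:slow} gives
    \begin{equation*}
        (1 - s/\ell)^K w(a) \le w(b) \le w(a).
    \end{equation*}
    Integrating over $s$, we get $w(a)\ell/(K + 1) \le D(a, x) \le w(a)\ell$. Add the same bounds for $D(a, y)$.
\end{proof}

\begin{proposition}\label{prop:qs}
    The function $D$ is a metric, and the identity $(\T, d) \to (\T, D)$ is quasisymmetric with $\eta(t) = (K + 1)t(1 + 2t)^K$.
\end{proposition}

\begin{proof}
    Since $x$ and $y$ are descendants of $x \wedge y$, we have
    \begin{equation}\label{eq:tall}
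        h(x \wedge y) \ge d(x, y)/2, \quad \forall x, y \in \T.
    \end{equation}
    Thus $D(x, y) > 0$ for $x \neq y$, by Lemmas~\ref{lem:slow} and~\ref{lem:two-point}. The triangle inequality holds because $\arc{x}{y} \subset \arc{x}{z} \cup \arc{z}{y}$. As $D \le d$ and $(\T, d)$ is compact, the identity is a homeomorphism.

    Let $x, y, z$ be distinct, and write $t := d(x, z)/d(y, z)$, $a := x \wedge z$, and $b := y \wedge z$. By Lemma~\ref{lem:two-point},
    \begin{equation*}
        \frac{D(x, z)}{D(y, z)} \le (K + 1)\, t\, \frac{w(a)}{w(b)}.
    \end{equation*}
    Both $a$ and $b$ lie on $\arc{o}{z}$. If $b \preceq a$, then $w(a) \le w(b)$. Otherwise $a \preceq b \preceq z$, so $d(a, b) \le d(x, z)$. By~\eqref{eq:tall}, we may then apply Lemma~\ref{lem:slow} with $r = d(y, z)/2$, which gives $w(a) \le (1 + 2t)^K w(b)$.
\end{proof}

The construction is compatible with the decomposition along the spine. Let $D_j$ be the metric obtained by applying Definition~\ref{def:weight} to the tree $(\T_j, d; o_j)$.

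\begin{lemma}\label{lem:recursion}
    If $\T$ has height $1$, then $D = s_j^K D_j$ on $\T_j \times \T_j$ for each $j$.
\end{lemma}

\begin{proof}
    Since $x_\ast$ is farthest from the root, $h(z) = d(z, x_\ast)$ for $z$ on the spine. Hence
    \begin{equation*}
        w(o_j) = \exp\!\left(-K\int_{s_j}^1 \frac{\rd s}{s}\right) = s_j^K.
    \end{equation*}
    A point $z \in \T_j \setminus \{o_j\}$ has the same descendants in $\T_j$ as in $\T$, so $h(z)$ is the same in both trees. For $x \in \T_j$, split the integral defining $w(x)$ at $o_j$. This shows that $w(x)$ is $s_j^K$ times the weight of $x$ in $\T_j$, and the lemma follows by integration.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:proof}

Every homeomorphic image of a tree is connected and has more than one point, and so has Hausdorff dimension at least $1$. It remains to prove the upper bound.

Fix $p > 1$, and choose $K > 0$ so large that
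\begin{equation*}
    \theta := \frac{2}{(K + 1)p(p - 1)} < 1.
\end{equation*}
For a tree $\T$, let $D$ be the metric of Definition~\ref{def:weight} and write
\begin{equation*}
    M(\T) := \Hc^p_\infty(\T; D).
\end{equation*}
This is a Borel function of the coding excursion.\footnote{Reparameterize $e$ by $[0, 1]$. At the point of $\arc{o}{\proj(t)}$ at distance $u$ from $o$, the value of $h$ is $\max\{e_{t'} - u : e \ge u \text{ between } t \text{ and } t'\}$, which is Borel in $(e, u)$. Integrating twice shows that $D(\proj(s), \proj(t))$ is Borel in $e$ for fixed $s, t$. By compactness, the infimum defining $M$ may be restricted to the countably many finite covers $\{\proj(I_k)\}$ in which the $I_k$ are finite unions of closed rational intervals and cover $[0, 1]$. The diameter of $\proj(I_k)$ is a supremum over pairs of rational times.} Let $m := \BQ_1[M]$ be its expectation under $\BQ_1$. Since $D \le d$ and a tree of height $1$ has diameter at most $2$, we have $m \le 2^p < \infty$. By scaling, $\BQ_r[M] = r^p m$ for every $r > 0$.

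A tree of height $1$ is the union of its spine and the subtrees $\T_j$. The spine has finite $D$-length, so its content is zero. By subadditivity and Lemma~\ref{lem:recursion},
\begin{equation*}
    M(\T) \le \sum_j s_j^{Kp}\, M(\T_j).
\end{equation*}
Taking expectations under $\BQ_1$ and using Proposition~\ref{prop:Williams}, we obtain
\begin{equation*}
    m \le 2\int_0^1 s^{Kp} \int_0^s r^p m\, \frac{\rd r}{r^2}\, \rd s = \frac{2m}{p - 1}\int_0^1 s^{Kp + p - 1}\, \rd s = \theta m.
\end{equation*}
Since $m < \infty$ and $\theta < 1$, it follows that $m = 0$. Thus $M = 0$ almost surely under $\BQ_1$. This property is invariant under scaling, so by~\eqref{eq:disintegration} it also holds almost surely under $\BP$.

Hence, for the Brownian tree, $(\T, D)$ almost surely has Hausdorff dimension at most $p$. By Proposition~\ref{prop:qs}, it is a quasisymmetric image of $(\T, d)$. Letting $p \downarrow 1$ along a sequence completes the proof. \qed

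\end{document}
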